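# A short proof of Krattenthaler's F-triangle formulas and of the F = M theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The F-triangle of the generalised cluster complex is determined by two first-order differential equations. From them we derive Krattenthaler's formulas in types A, B and D, without evaluating a binomial sum and without knowing the face numbers in advance. The exceptional types get formulas that can be checked by hand. The same two equations give a short case-free proof of the F = M theorem.

## 1. Introduction

Let $\Phi$ be a finite root system, not necessarily crystallographic, with rank $n$, reflection group $W$ and simple reflections $S$. Let $\Phi_{\langle s\rangle}$ be the parabolic subsystem obtained by deleting $s\in S$. If $\Phi$ is irreducible, $h$ is its Coxeter number. Fix an integer $m\ge0$.

The generalised cluster complex $\Delta^m(\Phi)$ of Fomin and Reading [FR] has *positive* vertices ($m$ copies of each positive root) and *negative* vertices (the negative simple roots). Let $f_{k,l}(\Phi)$ count the faces with $k$ positive and $l$ negative vertices. The *F-triangle* is
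$$F_\Phi(x,y)=\sum_{k,l}f_{k,l}(\Phi)\,x^ky^l .$$
Put
$$\phi(t)=\frac{1+t}{(1-xt)^m},\qquad b_1=1+mx+y,\qquad b_k=\frac1{k-1}[t^k]\,\phi^{k-1}\quad(k\ge2).$$

The following is the main theorem of [K1], with the exceptional types written in a new form.

**Theorem 1** (Krattenthaler). *For $n\ge1$, and $n\ge2$ in type D,*
$$f_{k,l}(A_n)=\frac{l+1}{k+l+1}\binom n{k+l}\binom{m(n+1)+k-1}k,\qquad f_{k,l}(B_n)=\binom n{k+l}\binom{mn+k-1}k,$$
$$\begin{aligned}f_{k,l}(D_n)={}&\binom n{k+l}\binom{m(n-1)+k-1}k+m\binom{n-1}{k+l-1}\binom{m(n-1)+k-2}{k-1}\\&-\frac{\delta_{l,0}}{n-1}\binom{n-1}{k-1}\binom{m(n-1)+k-1}k .\end{aligned}$$
*The F-triangles of the other irreducible types are*
$$\begin{aligned}
\mathsf I_2(a)={}&b_1^2+(a-2)b_2,\\
\mathsf H_3={}&b_1^3+4b_1b_2+8b_3,\\
\mathsf F_4={}&b_1^4+4b_1^2b_2+6b_1b_3+10b_4-b_2^2,\\
\mathsf H_4={}&b_1^4+5b_1^2b_2+9b_1b_3+42b_4-2b_2^2,\\
\mathsf E_6={}&b_1^6+5b_1^4b_2+5b_1^3b_3+b_1^2(6b_4+5b_2^2)+b_1(7b_5+2b_2b_3)+7b_6-3b_2b_4-4b_3^2+2b_2^3,\\
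\mathsf E_7={}&b_1^7+6b_1^5b_2+6b_1^4b_3+b_1^3(7b_4+9b_2^2)+b_1^2(9b_5+9b_2b_3)+b_1(12b_6-3b_3^2+4b_2^3)\\&+16b_7-12b_2b_5-24b_3b_4+12b_2^2b_3,\\
\mathsf E_8={}&b_1^8+7b_1^6b_2+7b_1^5b_3+b_1^4(8b_4+14b_2^2)+b_1^3(10b_5+18b_2b_3)\\&+b_1^2(14b_6+9b_2b_4+b_3^2+9b_2^3)+b_1(22b_7-7b_2b_5-21b_3b_4+16b_2^2b_3)\\&+44b_8-48b_2b_6-83b_3b_5-45b_4^2+42b_2^2b_4+49b_2b_3^2-b_2^4 .
\end{aligned}$$

Krattenthaler used Theorem 1 to prove part of the F = M conjecture of Chapoton [C1] and Armstrong [Ar]. To state it, let $\ell$ be reflection length. Write $w\doteq w_1\cdots w_k$ if $w=w_1\cdots w_k$ and $\ell(w)=\sum\ell(w_i)$. Write $u\le w$ if $w\doteq uv$ for some $v$.

Let $c$ be a Coxeter element, meaning the product of the simple reflections in some order. The poset $NC^m(\Phi)$ consists of the tuples $\mathbf w=(w_0;w_1,\dots,w_m)$ with $c\doteq w_0\cdots w_m$. Its order is $\mathbf u\le\mathbf w$ if $w_i\le u_i$ for all $i\ge1$, and its rank function is $\operatorname{rk}\mathbf w=\ell(w_0)$. The *M-triangle* is
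$$M_\Phi(x,y)=\sum_{\mathbf u\le\mathbf w}\mu(\mathbf u,\mathbf w)\,x^{\operatorname{rk}\mathbf u}y^{\operatorname{rk}\mathbf w}.$$

**Theorem 2** (Athanasiadis for $m=1$, Tzanaki in general). *For all $\Phi$ and $m$,*
$$F_\Phi(x,y)=y^nM_\Phi\Big(\frac{1+y}{y-x},\frac{y-x}y\Big).$$

### Previous proofs

The proof of Theorem 1 in [K1] combines Chapoton's recurrence [C1] with the face numbers computed in [FR]. It verifies the recurrence by evaluating triple sums, using two summation theorems of Carlitz. Type D takes several pages of boundary corrections, and the exceptional types are done by computer.

Theorem 1 can also be deduced from Theorem 2 and the enumeration of factorisations in [K1, K2, KM], but that route is longer. Related triangles of type A have been computed by Lagrange inversion [MT]. For $m=1$, Chapoton [C2] found compact tables and a relation between types B and D, equivalent to the last formula in (1) below. His proof again uses Carlitz's sums.

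Theorem 2 was proved case by case in [K1, K2, KM]. The case-free proofs of Athanasiadis [At] and Tzanaki [T] use the Brady–Watt description of faces as factorisations, extended to all $m$ in [T], and the EL-shellability of noncrossing partitions. For $m=1$, Biane and Josuat-Vergès [BJ] give another approach, through the Bruhat order.

### What is new

The theorems are known; the contribution is in the proofs.

* We replace the face numbers by the differential equation (X) below. In types A and B it amounts to comparing two exponents. Type D then takes two short calculations.
* The exceptional F-triangles become integer polynomials in the $b_k$ whose coefficients do not depend on $m$. No computer is needed to verify them.
* We show that the transformed M-triangle satisfies the same equations, by means of a derivation on a convolution ring. This needs no shelling, lattice property, $h$-vector or correspondence between faces and factorisations.

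Sections 2–4 prove Theorem 1, and Sections 2 and 5 prove Theorem 2. No result of [K1] is used. Apart from textbook facts, we use only these basic properties of the complex.

* **(P1)** $\Delta^m(\Phi\times\Phi')$ is the join of $\Delta^m(\Phi)$ and $\Delta^m(\Phi')$, by definition.
* **(P2)** The link of the negative vertex indexed by $s$ is $\Delta^m(\Phi_{\langle s\rangle})$ [FR, Theorems 3.4(ii) and 3.7].
* **(P3)** For irreducible $\Phi$, the complex has an automorphism each of whose vertex orbits contains $mh/2$ times as many positive vertices as negative ones.

For $m\ge1$, the automorphism in (P3) is the rotation $R_m$ [FR, Definition 3.3 and Theorem 3.4(i)]. An orbit of $R_1$ has $h/2$ positive roots per negative root [FR, Lemma 6.1], and an orbit of $R_m$ arises by replacing each positive root by its $m$ copies. For $m=0$, take the identity.

## 2. The two equations

By (P1), $F_{\Phi\times\Phi'}=F_\Phi F_{\Phi'}$, so only irreducible systems need attention.

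**Lemma 3.** *For irreducible $\Phi$, the F-triangle is the unique polynomial $Q$ with $Q(0,0)=1$ and*
$$\partial_yQ=\sum_{s\in S}F_{\Phi_{\langle s\rangle}},\tag{Y}$$
$$\partial_xQ=\frac{mh}2\,\partial_yQ\quad\text{on the line }y=x.\tag{X}$$

*Proof.* The polynomial $\partial_yF_\Phi$ counts faces with a marked negative vertex, so (P2) gives (Y).

For a vertex $v$, put $L_v=\sum_{\sigma\ni v}x^{|\sigma|-1}$, summed over the faces containing $v$. On the line $y=x$, the derivative $\partial_xF_\Phi$ is the sum of $L_v$ over positive $v$, and $\partial_yF_\Phi$ is the sum over negative $v$. Since $L_v$ is constant on orbits, (P3) gives (X).

The difference of two solutions is independent of $y$ by (Y). It is then constant by (X), and it vanishes at the origin. ∎

Equation (Y) is Chapoton's recurrence. Given (Y), equation (X) is a restatement of the Fomin–Reading recurrence [FR, Proposition 8.3].

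## 3. Types A, B and D

Define
$$\mathsf A_n=\frac1{n+1}[t^n]\frac{\phi^{n+1}}{(1-yt)^2},\qquad \mathsf B_n=[t^n]\frac{\phi^n}{1-yt},\qquad \mathsf D_n=b_1\mathsf B_{n-1}+(n-2)b_n.\tag1$$
For $n\ge2$, the last definition can be rewritten as
$$\mathsf D_n=[t^n]\,\phi^{n-1}\Big(\frac{1+t}{1-yt}+\frac{mxt}{1-yt}-\frac1{n-1}\Big).$$
The binomial theorem gives
$$[t^nx^ky^l]\frac{(1+t)^p}{(1-xt)^q(1-yt)^j}=\binom p{n-k-l}\binom{q+k-1}k\binom{j+l-1}l .$$
So the coefficients of $\mathsf A_n,\mathsf B_n,\mathsf D_n$ are, term by term, the numbers in Theorem 1. In particular their constant terms are $1$.

We apply Lemma 3 by induction on the rank. In (Y) we may therefore replace each smaller F-triangle by its claimed value.

### Equation (X)

The logarithmic derivatives of $\phi^N/(1-yt)^j$ with respect to $x$ and $y$ are
$$\frac{mNt}{1-xt}\qquad\text{and}\qquad\frac{jt}{1-yt}.$$
On $y=x$ their ratio is $mN/j$. For $\mathsf A_n$ we have $N/j=(n+1)/2$, and for $\mathsf B_n$ we have $N/j=n$. In both cases this is $h/2$, which proves (X).

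The same $x$-derivative gives, for all $k\ge1$,
$$\partial_xb_k=m\mathsf B_{k-1}\quad\text{on }y=x.\tag2$$
Also $\partial_yb_1=1$, and $\partial_yb_k=0$ for $k\ge2$.

In type $D_n$ we have $h/2=n-1$, the same as for $B_{n-1}$. Hence, on $y=x$,
$$\big(\partial_x-m(n-1)\partial_y\big)\mathsf D_n=\big(m-m(n-1)\big)\mathsf B_{n-1}+(n-2)m\mathsf B_{n-1}=0.$$

### Equation (Y)

Let $u(z)$ be the power series with $u=z\phi(u)$. Lagrange inversion [G, §2.1] says that, for every Laurent series $H$,
$$[z^N]\,H(u)\frac{zu'}u=[t^N]\,H(t)\phi(t)^N.$$
Put $\mathcal A=u/(1-yu)=z+b_1z^2+\cdots$. For $H=t/(1-yt)^2$, $1/(1-yt)$ and $1/t$, the series on the left is $z\mathcal A'$, $z\mathcal A'/\mathcal A$ and $-z(1/\mathcal A)'$ respectively. Therefore
$$\mathcal A=\sum_{n\ge0}\mathsf A_nz^{n+1},\qquad \mathcal B:=\frac{z\mathcal A'}{\mathcal A}=\sum_{n\ge0}\mathsf B_nz^n,\qquad \frac z{\mathcal A}=1-\sum_{k\ge1}b_kz^k.$$
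The last identity and its logarithmic derivative give, for $n\ge1$,
$$\mathsf A_n=\sum_{k=1}^nb_k\mathsf A_{n-k},\qquad \mathsf B_n=\sum_{k=1}^nk\,b_k\mathsf A_{n-k}.\tag3$$
In particular $\mathsf B_1=\mathsf A_1=b_1$, $\mathsf D_2=\mathsf A_1^2$ and $\mathsf D_3=\mathsf A_3$, in agreement with the coincidences between small root systems.

Since $u$ does not involve $y$, we have $\partial_y\mathcal A=\mathcal A^2$. It follows that $\partial_y\mathcal B=z(\partial_y\mathcal A/\mathcal A)'=z\mathcal A'=\mathcal B\mathcal A$. Thus
$$\partial_y\mathsf A_n=\sum_{i=0}^{n-1}\mathsf A_i\mathsf A_{n-1-i},\qquad \partial_y\mathsf B_n=\sum_{i=0}^{n-1}\mathsf B_i\mathsf A_{n-1-i}.$$
These are (Y) in types A and B.

Deleting a node of $D_n$ leaves $A_{n-1}$ (twice) or $D_i\times A_{n-1-i}$ with $2\le i\le n-1$. Formula (1) gives $\mathsf D_1=0$, so we may include the term $i=1$. By (3),
$$\begin{aligned}\sum_{i=1}^{n-1}\mathsf D_i\mathsf A_{n-1-i}&=b_1\sum_{i=1}^{n-1}\mathsf B_{i-1}\mathsf A_{n-1-i}+\sum_{i=1}^{n-1}(i-2)b_i\mathsf A_{n-1-i}\\&=b_1\,\partial_y\mathsf B_{n-1}+\mathsf B_{n-1}-2\mathsf A_{n-1}\;=\;\partial_y\mathsf D_n-2\mathsf A_{n-1}.\end{aligned}$$
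This is (Y) in type D, and Theorem 1 is proved for the classical types. ∎

## 4. The exceptional types

Lemma 3 computes any single F-triangle mechanically, by two integrations. To confirm the particular expressions in Theorem 1, let $P$ be one of them, and write $P_k=\partial P/\partial b_k$.

At $x=y=0$ we have $b_1=1$ and $b_k=0$ for $k\ge2$, so $P=1$ there. By (2) and the chain rule, (Y) and (X) follow from
$$P_1=\sum_{s\in S}F_{\Phi_{\langle s\rangle}},\qquad \sum_{k\ge2}\mathsf B_{k-1}P_k=\Big(\frac h2-1\Big)P_1.\tag4$$
By (1), (3) and induction, these are identities between explicit polynomials in the $b_k$, which we may treat as indeterminates. They are homogeneous when $b_k$ has degree $k$, so we may set $b_1=1$ after differentiating. Then
$$\mathsf A_1=\mathsf B_1=1,\quad \mathsf A_2=1+b_2,\quad \mathsf A_3=1+2b_2+b_3,\quad \mathsf B_2=1+2b_2,\quad \mathsf B_3=1+3b_2+3b_3.$$
For rank at most four, the verification is as follows.

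| Type | $h/2-1$ | $P_1=\sum_sF_{\Phi_{\langle s\rangle}}$ | $\sum_{k\ge2}\mathsf B_{k-1}P_k$ |
|---|---|---|---|
| $I_2(a)$ | $a/2-1$ | $2=2\mathsf A_1$ | $a-2$ |
| $H_3$ | $4$ | $3+4b_2=\mathsf I_2(5)+\mathsf A_1^2+\mathsf A_2$ | $4+8\mathsf B_2=12+16b_2$ |
| $F_4$ | $5$ | $4+8b_2+6b_3=2\mathsf B_3+2\mathsf A_1\mathsf A_2$ | $4-2b_2+6\mathsf B_2+10\mathsf B_3=20+40b_2+30b_3$ |
| $H_4$ | $14$ | $4+10b_2+9b_3=\mathsf H_3+\mathsf A_1\mathsf I_2(5)+\mathsf A_1\mathsf A_2+\mathsf A_3$ | $5-4b_2+9\mathsf B_2+42\mathsf B_3=56+140b_2+126b_3$ |

The same arithmetic for $E_6$, $E_7$ and $E_8$ is written out in the Appendix. This completes the proof of Theorem 1. ∎

## 5. The F = M theorem

### 5.1. Preliminaries

Write $r_\gamma$ for the reflection in a root $\gamma$, and put $V_w=\operatorname{im}(w-1)$. We use these standard facts.

* A product $w=r_{\gamma_1}\cdots r_{\gamma_k}$ has $\ell(w)=k$ if and only if the $\gamma_i$ are linearly independent, and then they span $V_w$. Also, $r_\gamma\le w$ if and only if $\gamma\in V_w$. (This is Carter's lemma; see [Ar, §2.4].)
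* If $s_1\cdots s_k$ is a reduced word in simple reflections with roots $\alpha_i$, the positive roots that it makes negative are the $k$ roots $s_k\cdots s_{i+1}\alpha_i$ [H, §1.7].
* For irreducible $\Phi$, the element $c$ has order $h$, and $|\Phi|=nh$ [H, §§3.16–3.18].

Thus $w\doteq uv$ implies $V_w=V_u\oplus V_v$. It also implies $w\doteq v(v^{-1}uv)$, so factors can be reordered at the cost of conjugating them. Since $c$ fixes no nonzero vector, each $c$-orbit of roots sums to zero and therefore contains roots of both signs.

Let $\Phi_w=\Phi\cap V_w$, with positive system $\Phi_w^+=\Phi^+\cap V_w$. By Carter's lemma, the factorisations $w\doteq w_1\cdots w_k$ are the same in $W$ as in the reflection group of $\Phi_w$. Call $w$ *standard* if it is the product of the simple reflections of $\Phi_w^+$, each used once.

The next two lemmas are known; see [BJ, Proposition 3.1 and §3.3], where the conjugation step in Lemma 5 also appears. We include full proofs.

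**Lemma 4.** *Let $w=s_1\cdots s_k$ be standard, where the $s_i$ are the simple reflections of $\Phi_w^+$.*

(a) *Exactly $k$ roots $\gamma\in\Phi_w^+$ satisfy $w\gamma<0$. The corresponding elements $wr_\gamma$ are obtained by deleting one letter from $s_1\cdots s_k$.*

(b) *If $w\doteq uvr_\gamma$, with $\gamma>0$ and $uv\gamma>0$, then $v\gamma>0$.*

*Proof.* The roots in (a) are $\gamma_i=s_k\cdots s_{i+1}\alpha_i$, and right multiplication by $r_{\gamma_i}$ deletes $s_i$.

In (b) we have $w\gamma=-uv\gamma<0$, so $\gamma=\gamma_i$ for some $i$. Then
$$v\gamma-\gamma\in V_v\subseteq V_{uv}=\operatorname{span}(\alpha_j:j\ne i).$$
So the root $v\gamma\in\Phi_w$ has $\alpha_i$-coefficient $1$, as $\gamma_i$ does, and is positive. ∎

**Lemma 5.** *Every $w\le c$ is standard.*

*Proof.* Every element strictly below $c$ lies below some $r_\beta c$ with $\beta>0$. By induction on the rank, it therefore suffices to treat $w=r_\beta c$.

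Write $c=s_1\cdots s_n$ and put $s_{i+n}=s_i$. The $c$-orbit of $\beta$ contains a negative root, so there is a least $p$ with $s_p\cdots s_1\beta<0$. We use induction on $p$, for all Coxeter elements at once. Let $s=s_1$, with simple root $\alpha$. If $p=1$, then $\beta=\alpha$, and $w=s_2\cdots s_n$ is standard.

If $p>1$, put $c'=scs=s_2\cdots s_ns$. Then $w'=sws=r_{s\beta}c'$ is standard by induction. If $\alpha\notin\Phi_{w'}$, then $s$ maps $\Phi_{w'}^+$ onto $\Phi_w^+$, so $w$ is standard.

If $\alpha\in\Phi_{w'}$, then $\Phi_w=\Phi_{w'}$, and $\alpha$ is a simple root of this system. We have $c'\doteq r_{s\beta}(w's)s$ and $c's\alpha>0$. Lemma 4(b) gives $w's\alpha>0$, that is, $w'\alpha<0$. By Lemma 4(a), $w's$ is the standard word for $w'$ with one letter deleted. That letter is $s$, because $\alpha\notin V_{w's}$. Hence $w=s(w's)$ is standard. ∎

### 5.2. A convolution ring and a derivation

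Let $\mathcal R$ be the ring of functions $\{w:w\le c\}\to\mathbb Q[x,y]$, with product
$$(fg)(w)=\sum_{w\doteq uv}f(u)g(v).$$
Its unit is the indicator function of the identity $e$. The restrictions of class functions on $W$ form a subring. This subring is central, because factors can be reordered by conjugation. It contains the indicator function $\rho$ of the reflections and, for $a\in\mathbb Q[x,y]$, the mutually inverse functions
$$\zeta_a(w)=a^{\ell(w)},\qquad \zeta_a^{-1}(w)=\mu(e,w)\,a^{\ell(w)}.$$

Define
$$(\nabla^\pm f)(w)=\sum_{\gamma\in\Phi_w^+,\ \pm w\gamma>0}f(wr_\gamma).$$
Then $\nabla^+f+\nabla^-f=\rho f$. Let $c_{\langle s\rangle}$ be $c$ with the letter $s$ deleted. Lemmas 4(a) and 5 give
$$(\nabla^-\zeta_a)(w)=\ell(w)\,a^{\ell(w)-1},\qquad (\nabla^-f)(c)=\sum_{s\in S}f(c_{\langle s\rangle}).\tag5$$

**Lemma 6.** *The operator $\nabla^+$ is a derivation of $\mathcal R$.*

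*Proof.* By definition, $(\nabla^+f)(w)$ is the sum of $f(u)$ over the factorisations $w\doteq ur_\gamma$ in which $u$ changes the sign of $\gamma$. Note that $uvr_\gamma=ur_{v\gamma}v$. So each of the following is a sum of $f(u)g(v)$ over certain factorisations $w\doteq uvr_\gamma$ with $\gamma>0$:

* $(\nabla^+(fg))(w)$ uses those where $\gamma$ and $uv\gamma$ have opposite signs;
* $(f\cdot\nabla^+g)(w)$ uses those where $\gamma$ and $v\gamma$ have opposite signs;
* $(\nabla^+f\cdot g)(w)$ uses those where $v\gamma$ and $uv\gamma$ have opposite signs.

By Lemmas 4(b) and 5, the sequence $\gamma,v\gamma,uv\gamma$ changes sign at most once. So the first set of factorisations is the disjoint union of the other two. ∎

### 5.3. Proof of Theorem 2

Let $G_\Phi$ be the right-hand side of Theorem 2:
$$G_\Phi=\sum_{\mathbf u\le\mathbf w}\mu(\mathbf u,\mathbf w)\,(1+y)^{\operatorname{rk}\mathbf u}\,y^{n-\operatorname{rk}\mathbf w}\,(y-x)^{\operatorname{rk}\mathbf w-\operatorname{rk}\mathbf u}.$$
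Given $\mathbf u$, every choice of $w_i\le u_i$ for $i\ge1$ determines an element $\mathbf w\ge\mathbf u$: write $u_i\doteq w_iv_i$ and move the $v_i$ to the left by conjugation. So the pairs $\mathbf u\le\mathbf w$ correspond to the factorisations
$$c\doteq u_0\,w_1v_1\cdots w_mv_m.$$
The interval $[\mathbf u,\mathbf w]$ is dual to $\prod_{i\ge1}[w_i,u_i]\cong\prod_{i\ge1}[e,v_i]$. Hence $\mu(\mathbf u,\mathbf w)=\prod_i\mu(e,v_i)$, and
$$G_\Phi=g(c),\qquad\text{where}\qquad g=\zeta_{1+y}\,\zeta_y^{\,m}\,\zeta_{y-x}^{-m}.$$

We use induction on the rank. Both $F$ and $G$ are multiplicative, so assume that $\Phi$ is irreducible. At $x=y=0$ we have $g=\zeta_1$, so $G_\Phi(0,0)=1$. It remains to check the two equations of Lemma 3.

*Equation (Y).* For each $a\in\{1+y,\ y,\ y-x\}$, formula (5) says that $\partial_y\zeta_a=\nabla^-\zeta_a$. Equivalently,
$$(\partial_y+\nabla^+)\zeta_a=\rho\,\zeta_a.$$
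Since $\partial_y+\nabla^+$ is a derivation,
$$(\partial_y+\nabla^+)g=(1+m-m)\rho g=\rho g.$$
Thus $\partial_yg=\nabla^-g$. Evaluating at $c$, and using (5) and induction, gives
$$\partial_yG_\Phi=\sum_sg(c_{\langle s\rangle})=\sum_sF_{\Phi_{\langle s\rangle}}.$$

*Equation (X).* On $y=x$ we have $\zeta_{y-x}=1$ and $\partial_x\zeta_{y-x}=-\rho$. On that line, therefore,
$$\partial_xG_\Phi=m\,(\rho g)(c)=\frac m2\sum_{\gamma\in\Phi}g(cr_\gamma).$$
The summand is constant on $c$-orbits, since $g$ is a class function. Every orbit has roots of both signs, so it contains one of the $n$ positive roots $\gamma_i$ that $c$ makes negative. Hence the roots $c^j\gamma_i$, for $0\le j<h$ and $1\le i\le n$, cover $\Phi$. Since $|\Phi|=nh$, each root occurs exactly once. So, on $y=x$,
$$\partial_xG_\Phi=\frac{mh}2\,(\nabla^-g)(c)=\frac{mh}2\,\partial_yG_\Phi.$$
Lemma 3 now gives $G_\Phi=F_\Phi$. ∎

**Remark.** The last section of [K1] contains a supplementary statement on the "dual F-triangle" (Theorem DF). We do not reprove it, because as stated it fails for $D_4$ with $m=2$. The rank-two Fuss–Narayana numbers of $D_4$ are $24$ for $m=1$ and $111$ for $m=2$. The statement would make the coefficient of $y^2$ in the integer polynomial $F_{D_4}(-1-x,-1-y)$ equal to $6\cdot111/24$. The actual coefficient is $27$.

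## Appendix. The identities (4) for $E_6$, $E_7$, $E_8$

Set $b_1=1$. Each row lists the coefficients of a polynomial. The column `-` is the constant term, the column `223` is the coefficient of $b_2b_2b_3$, and so on. Blank entries are zero. Recall that $\mathsf D_n=\mathsf B_{n-1}+(n-2)b_n$. From (3):

```
         -    2    3    4   22    5   23    6   24   33  222    7   25   34  223
A4       1    3    2    1    1
A5       1    4    3    2    3    1    2
A6       1    5    4    3    6    2    6    1    2    1    1
A7       1    6    5    4   10    3   12    2    6    3    4    1    2    2    3
B4       1    4    4    4    2
B5       1    5    5    5    5    5    5
B6       1    6    6    6    9    6   12    6    6    3    2
B7       1    7    7    7   14    7   21    7   14    7    7    7    7    7    7
A2A2     1    2    0    0    1
A2A3     1    3    1    0    2    0    1
A2A4     1    4    2    1    4    0    2    0    1    0    1
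A3A4     1    5    3    1    7    0    7    0    2    2    2    0    0    1    1
A2D5     1    5    4    4    6    3    4    0    4    0    2    0    3    0    0
```

The sums over maximal parabolic subsystems are
$$\begin{aligned}
E_6:&\quad \mathsf A_5+2\mathsf D_5+2\mathsf A_1\mathsf A_4+\mathsf A_1\mathsf A_2^2,\\
E_7:&\quad \mathsf A_6+\mathsf D_6+\mathsf A_1\mathsf A_5+\mathsf A_1\mathsf A_2\mathsf A_3+\mathsf A_2\mathsf A_4+\mathsf A_1\mathsf D_5+\mathsf E_6,\\
E_8:&\quad \mathsf A_7+\mathsf D_7+\mathsf A_1\mathsf A_6+\mathsf A_1\mathsf A_2\mathsf A_4+\mathsf A_3\mathsf A_4+\mathsf A_2\mathsf D_5+\mathsf A_1\mathsf E_6+\mathsf E_7.
\end{aligned}$$
Each equals the row $P_1$ in the corresponding block below. The row labelled $k$ is $\mathsf B_{k-1}P_k$. These rows add up to $5P_1$, $8P_1$ and $14P_1$ respectively, as required for $h=12,18,30$.

```
E6       -    2    3    4   22    5   23
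k=2      5   10    2   -3    6
k=3      5   12   -8    0    4    0  -16
k=4      6   15   18    0   -9    0   -9
k=5      7   28   28   28   14
k=6      7   35   35   35   35   35   35
P1       6   20   15   12   10    7    2

E7       -    2    3    4   22    5   23    6   24   33  222
k=2      6   18    9    0   12  -12   24
k=3      6   21   -6  -24   30    0  -12    0  -48    0   24
k=4      7   21   -3    0    0    0  -72    0    0  -72
k=5      9   24   36   36  -30    0  -48    0  -48    0  -24
k=6     12   60   60   60   60   60   60
k=7     16   96   96   96  144   96  192   96   96   48   32
P1       7   30   24   21   27   18   18   12    0   -3    4

E8       -    2    3    4   22    5   23    6   24   33  222    7   25   34  223
k=2      7   28   18    9   27   -7   32  -48   84   49   -4
k=3      7   32    2  -21   52  -83  102    0  -42    0   32    0 -166    0  196
k=4      8   33    3  -90   69    0  -36    0 -270  -63  126    0    0 -270  126
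k=5     10   33  -43   40   -8    0 -360    0  -28 -332  -14    0    0 -332 -166
k=6     14   22   70   70 -170   70 -170    0 -240    0 -240    0 -240    0 -240
k=7     22  132  132  132  198  132  264  132  132   66   44
k=8     44  308  308  308  616  308  924  308  616  308  308  308  308  308  308
P1       8   42   35   32   56   30   54   28   18    2   18   22   -7  -21   16
```

## References

[Ar] D. Armstrong, *Generalized noncrossing partitions and combinatorics of Coxeter groups*, Mem. Amer. Math. Soc. 202 (2009), no. 949.

[At] C. A. Athanasiadis, *On some enumerative aspects of generalized associahedra*, European J. Combin. 28 (2007), 1208–1215.

[BJ] P. Biane and M. Josuat-Vergès, *Noncrossing partitions, Bruhat order and the cluster complex*, Ann. Inst. Fourier 69 (2019); arXiv:1801.06078.

[C1] F. Chapoton, *Enumerative properties of generalized associahedra*, Sém. Lothar. Combin. 51 (2004), B51b.

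[C2] F. Chapoton, *A note on gamma triangles and local gamma vectors*, with an appendix by A. Bostan, arXiv:1809.00575.

[FR] S. Fomin and N. Reading, *Generalized cluster complexes and Coxeter combinatorics*, Int. Math. Res. Not. 2005, no. 44; arXiv:math/0505085.

[G] I. M. Gessel, *Lagrange inversion*, J. Combin. Theory Ser. A 144 (2016), 212–249.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[K1] C. Krattenthaler, *The F-triangle of the generalised cluster complex*, in Topics in Discrete Mathematics, Springer, 2006, 93–126; arXiv:math/0509063.

[K2] C. Krattenthaler, *The M-triangle of generalised non-crossing partitions for the types $E_7$ and $E_8$*, Sém. Lothar. Combin. 54 (2006); arXiv:math/0601676.

[KM] C. Krattenthaler and T. W. Müller, *Decomposition numbers for finite Coxeter groups and generalised non-crossing partitions*, Trans. Amer. Math. Soc. 362 (2010); arXiv:0704.0199.

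[MT] H. Mühle and E. Tzanaki, *Refined lattice path enumeration and combinatorial reciprocity*, arXiv:2207.14544.

[T] E. Tzanaki, *Faces of generalized cluster complexes and noncrossing partitions*, SIAM J. Discrete Math. 22 (2008); arXiv:math/0605785.

The orbit count at the end of §5.3 goes back to Steinberg. It was applied to noncrossing partitions by N. Reading, *Chains in the noncrossing partition lattice*, SIAM J. Discrete Math. 22 (2008); arXiv:0706.2778.
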